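\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb,mathtools}
\usepackage[margin=1.3in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ls}{\mathcal{L}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[An elementary estimate of the Sobolev constant]
{An elementary estimate of the Sobolev embedding constant on Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{{\em Math Subject Classification} 26D10, 43A80, 46E35}

\begin{abstract}
We give a short proof of the bound of Bruno, Peloso and Vallarino for the
Sobolev embedding constant on a noncompact connected Lie group, in the whole
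range of exponents and with the same dependence on them. The proof combines
the uniform bound for the heat kernel with a truncation and one application
of H\"older's inequality. It requires no Gaussian decay, volume estimates,
maximal functions or interpolation.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to show that the dependence of the Sobolev
embedding constant on the exponents can be controlled, on a general Lie
group, by a brief and elementary argument.

Let $1<p\leq q<\infty$ and $\frac{\alpha}{d}=\frac1p-\frac1q$. On $\R^d$, a
function with $\alpha$ derivatives in $L^p$ belongs to $L^q$, by the
Hardy--Littlewood--Sobolev inequality. The sharp constant in that inequality
was found by Lieb~\cite{Lieb} when $q$ equals the conjugate exponent
$p'=p/(p-1)$, and an explicit bound for general exponents is given
in~\cite[Theorem 4.3]{LL}.

\smallskip

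Consider now a noncompact connected Lie group $G$, with a left Haar measure
$\lambda$ and a left-invariant sub-Riemannian structure of local dimension
$d$. Its inhomogeneous Sobolev spaces $L^p_\alpha(\lambda)$ again embed in
$L^q(\lambda)$, as was shown in~\cite{BPTV}; see also~\cite{Folland} for
stratified groups and~\cite{RY} for weighted versions. Bruno, Peloso and
Vallarino~\cite[Theorem 3.1]{BPV} proved that the norm of this embedding is
at most a constant, independent of the exponents, times
\begin{equation}\label{Spq}
S(p,q)=\min\bigg(\frac{q^{1/p'}}{p-1},\,\frac{{p'}^{1/q}}{q'-1}\bigg).
\end{equation}
They also showed that $S(p,q)$ has the same order as the bound which
\cite[Theorem 4.3]{LL} provides on $\R^d$. Their proof uses Gaussian
estimates to bound the Bessel kernel pointwise, and then splits this kernel
in two. The global part is handled by volume growth and Young's inequality.
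The local part requires two weak type estimates, the Marcinkiewicz theorem
with its explicit constant, and a careful study of that constant.

We give a different proof of their theorem, in two steps. First, if $f\geq0$
and $\|f\|_{L^p(\lambda)}\leq1$, the Bessel potential of the truncation
$f\wedge m=\min(f,m)$ is bounded everywhere by an explicit multiple of
$m^{p/q}$. Second, when the potential of $f$ is tested against a function
$g\geq0$, each of the two functions may be truncated at a height dictated by
the other, because
\begin{equation}\label{split}
f(y)\,g(x)\leq \big(f(y)\wedge g(x)^{q'/p}\big)\,g(x)
+f(y)\,\big(g(x)\wedge f(y)^{p/q'}\big).
\end{equation}
Integrating~\eqref{split} against the Bessel kernel gives the strong type
estimate directly.

\smallskip

The closest earlier argument is the layer cake proof of the Euclidean
inequality by Lieb and Loss~\cite[Theorem 4.3]{LL}. The idea of comparing
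the sizes of $f^p$ and $g^{q'}$, and the way H\"older's inequality is applied
to a distribution function, both come from there. That a uniform heat kernel
bound suffices for the embedding itself is a theorem of
Varopoulos~\cite{Var}, from whom we borrow the splitting of the time
integral. For symmetric semigroups his theorem is usually proved by means of
Hedberg's inequality~\cite{Hedberg} and Stein's maximal theorem;
see~\cite[Section 2]{AB}. Our first step can be seen as a version of
Hedberg's inequality for bounded functions, while~\eqref{split} takes the
place of the maximal theorem.

\smallskip

Section~\ref{s:setting} fixes the notation, states the facts about the heat
kernel that we quote, and contains the estimate for truncations. The theorem
is proved in Section~\ref{s:main}. In Section~\ref{s:comparison} we explain
how the proof differs from the Euclidean one.

\section{Setting and Preliminaries}\label{s:setting}

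Throughout, $G$ is a noncompact connected Lie group, $e$ is its identity,
$\lambda$ is a left Haar measure, and $\delta$ is the modular function, so
that $\delta^{-1}\dd\lambda$ is right invariant. We fix linearly independent
left-invariant vector fields $\bX=\{X_1,\dots,X_\ell\}$ which generate the
Lie algebra of $G$. The local dimension $d$ is the integer such that
Carnot--Carath\'eodory balls of radius $r\leq1$ have measure comparable to
$r^d$. The intrinsic sub-Laplacian is
\[
\Ls=-\sum_{j=1}^\ell\big(X_j^2+(X_j\delta)(e)X_j\big).
\]

We quote two standard facts. The first is that $\Ls$ generates a symmetric
diffusion semigroup on $(G,\lambda)$ with a smooth kernel;
see~\cite[Proposition 3.1]{HMM} and~\cite[Section 2.3]{BPTV}. Thus
$\e^{-t\Ls}f(x)=\int_G h_t(x,y)f(y)\,\dd\lambda(y)$, where
\[
h_t(x,y)=h_t(y,x)\geq0,\qquad \int_G h_t(x,y)\,\dd\lambda(y)\leq1 .
\]
The second is that, for some $c=c(G,\bX)$,
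\begin{equation}\label{heat}
h_t(x,y)\leq c\,(1\wedge t)^{-d/2},\qquad x,y\in G,\ t>0;
\end{equation}
see~\cite[Theorems VIII.2.9, VIII.4.3 and IX.1.3]{VSC}. This is the classical
estimate recalled in~\cite[(2.3)]{BPV}, with its two exponential factors
discarded.

Fix any $\tau\geq1$. For $p\in(1,\infty)$ and $\alpha\geq0$, the Sobolev
space $L^p_\alpha(\lambda)$ is the domain of $(\tau I+\Ls)^{\alpha/2}$ in
$L^p(\lambda)$, with norm
\[
\|u\|_{L^p_\alpha(\lambda)}=\|(\tau I+\Ls)^{\alpha/2}u\|_{L^p(\lambda)} .
\]
The norm used in~\cite{BPV} corresponds to a particular choice
$\tau=\tau_\delta\geq1$. None of our constants will depend on $\tau$.

Put $k_t=\e^{-\tau t}h_t$. Since $t^{d/2}\e^{-t}$ is bounded, \eqref{heat}
gives a constant $c_0=c_0(G,\bX)\geq1$ such that, for all $t>0$ and
$x,y\in G$,
\begin{equation}\label{kt}
0\leq k_t(x,y)=k_t(y,x)\leq c_0\,t^{-d/2},
\qquad \int_G k_t(x,y)\,\dd\lambda(y)\leq1 .
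\end{equation}
For $\alpha>0$, the usual formula for negative powers shows that
$(\tau I+\Ls)^{-\alpha/2}$ is the integral operator with the nonnegative
symmetric kernel
\begin{equation}\label{K}
K_\alpha(x,y)=\frac{1}{\Gamma(\alpha/2)}\int_0^\infty
t^{\alpha/2-1}k_t(x,y)\,\dd t .
\end{equation}
All integrands below are nonnegative, so that Tonelli's theorem justifies
every change in the order of integration.

\begin{lemma}\label{l:trunc}
Let $1<p<q<\infty$ and $\theta=\frac{\alpha}{d}=\frac1p-\frac1q$. If $f\geq0$
and $\|f\|_{L^p(\lambda)}\leq1$, then for every $x\in G$ and every $m\geq0$
\[
\int_G K_\alpha(x,y)\,\big(f(y)\wedge m\big)\,\dd\lambda(y)
\leq \frac{2c_0}{(1-\theta)^{\theta}}\,\frac{q^{1-\theta}}{p}\,m^{p/q}.
\]
\end{lemma}

\begin{proof}
Given a set $E$ with $0<\lambda(E)<\infty$, define $T$ by
$T^{d/2}=c_0\lambda(E)$. By~\eqref{kt}, the integral of $k_t(x,\cdot)$ over
$E$ is at most $1\wedge(T/t)^{d/2}$. Splitting the integral in~\eqref{K} at
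$t=T$, we get
\begin{equation}\label{sets}
\begin{split}
\int_E K_\alpha(x,y)\,\dd\lambda(y)
&\leq\frac{T^{\alpha/2}}{\Gamma(\alpha/2)}
\Big(\frac2\alpha+\frac{2}{d-\alpha}\Big)\\
&=\frac{c_0^\theta}{\Gamma(1+\alpha/2)}\,\frac{\lambda(E)^\theta}{1-\theta}
\leq\frac{2c_0}{1-\theta}\,\lambda(E)^\theta,
\end{split}
\end{equation}
since $c_0\geq1$ and $\Gamma\geq1/2$ on $(0,\infty)$. The resulting bound
holds trivially for null sets as well.

Now write $f\wedge m=\int_0^m\mathbf 1_{E_s}\,\dd s$, where $E_s=\{f>s\}$.
By~\eqref{sets} and H\"older's inequality, the integral in the statement is
at most
\[
\frac{2c_0}{1-\theta}\int_0^m\lambda(E_s)^\theta\,\dd s
\leq\frac{2c_0}{1-\theta}
\bigg(\int_0^\infty s^{p-1}\lambda(E_s)\,\dd s\bigg)^{\theta}
\bigg(\int_0^m s^{-\frac{(p-1)\theta}{1-\theta}}\,\dd s\bigg)^{1-\theta}.
\]
The first integral on the right equals $\|f\|_{L^p(\lambda)}^p/p\leq1/p$.
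Since $1-p\theta=p/q>0$, the second one converges and equals
$\frac{q(1-\theta)}{p}\,m^{\frac{p}{q(1-\theta)}}$. Substituting these values
proves the lemma.
\end{proof}

\section{The embedding constant}\label{s:main}

We can now prove~\cite[Theorem 3.1]{BPV}, with $S(p,q)$ as in~\eqref{Spq}.

\begin{theorem}\label{t:main}
Let $c_0=c_0(G,\bX)$ be the constant in~\eqref{kt}. Whenever $1<p<\infty$,
$0\leq\alpha<d/p$ and $\frac1q=\frac1p-\frac\alpha d$, every
$u\in L^p_\alpha(\lambda)$ satisfies
\[
\|u\|_{L^q(\lambda)}\leq 8c_0\,S(p,q)\,\|u\|_{L^p_\alpha(\lambda)} .
\]
\end{theorem}

\begin{proof}
Let $\theta=\frac\alpha d=\frac1p-\frac1q=\frac1{q'}-\frac1{p'}$, and set
\[
M_1=\frac{q^{1-\theta}}{(1-\theta)^\theta\,p},\qquad
M_2=\frac{{p'}^{1-\theta}}{(1-\theta)^\theta\,q'} .
\]
The theorem follows from the two inequalities
\begin{align}
\|u\|_{L^q(\lambda)}&\leq 2c_0\,(M_1+M_2)\,\|u\|_{L^p_\alpha(\lambda)},
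\label{claim1}\\
M_1+M_2&\leq4\,S(p,q).\label{claim2}
\end{align}

We begin with~\eqref{claim1}. If $\alpha=0$, then $q=p$ and $M_1=M_2=1$, so
there is nothing to prove. Let then $\alpha>0$, assume that
$\|u\|_{L^p_\alpha(\lambda)}=1$, and put $f=|(\tau I+\Ls)^{\alpha/2}u|$. Then
$\|f\|_{L^p(\lambda)}=1$ and
$|u(x)|\leq\int_G K_\alpha(x,y)f(y)\,\dd\lambda(y)$ for almost every $x$. Let
$g\geq0$ be such that $\|g\|_{L^{q'}(\lambda)}=1$. We may take $f$ and $g$ to
be finite everywhere.

Inequality~\eqref{split} holds for all $x,y\in G$: its left-hand side equals
the first term on the right if $f(y)^p\leq g(x)^{q'}$, and the second term
otherwise. For fixed $x$, Lemma~\ref{l:trunc} with $m=g(x)^{q'/p}$ gives
\[
\int_G K_\alpha(x,y)\big(f(y)\wedge g(x)^{q'/p}\big)\,\dd\lambda(y)
\leq2c_0M_1\,g(x)^{q'/q}.
\]
For fixed $y$, we apply the lemma to $g$, with $(q',p')$ in place of $(p,q)$
and $m=f(y)^{p/q'}$. As $K_\alpha$ is symmetric, this gives
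\[
\int_G K_\alpha(x,y)\big(g(x)\wedge f(y)^{p/q'}\big)\,\dd\lambda(x)
\leq2c_0M_2\,f(y)^{p/p'}.
\]
Since $1+q'/q=q'$ and $1+p/p'=p$, it follows from~\eqref{split} that
\begin{align*}
\int_G|u|\,g\,\dd\lambda
&\leq\int_G\int_G K_\alpha(x,y)f(y)g(x)\,\dd\lambda(y)\,\dd\lambda(x)\\
&\leq2c_0M_1\int_G g^{q'}\,\dd\lambda+2c_0M_2\int_G f^p\,\dd\lambda
=2c_0\,(M_1+M_2).
\end{align*}
The supremum over $g$ yields~\eqref{claim1}.

We turn to~\eqref{claim2}. From $1-\theta=\frac1{p'}+\frac1q$ we get
$(1-\theta)^{-\theta}\leq{p'}^{\theta}\leq p'$, whence
\[
M_1\leq\frac{p'}{p}\,q^{1-\theta}=\frac{q^{1/q}\,q^{1/p'}}{p-1},
\qquad
M_2\leq\frac{p'}{q'}\leq p'=\frac{p^{1/p}\,p^{1/p'}}{p-1}.
\]
As $p\leq q$ and $r^{1/r}\leq2$ for $r\geq1$, we conclude that
$M_1+M_2\leq4\,q^{1/p'}/(p-1)$. Replacing $(p,q)$ by $(q',p')$ preserves
$\theta$ and interchanges $M_1$ and $M_2$, so that also
$M_1+M_2\leq4\,{p'}^{1/q}/(q'-1)$. This proves~\eqref{claim2}, and with it the
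theorem.
\end{proof}

\section{Comparison with the Euclidean argument}\label{s:comparison}

In~\cite[Theorem 4.3]{LL}, the functions $f$ and $g$ and the Riesz kernel are
all three decomposed into level sets, those of the kernel being balls of
known volume. After integration in the radius, the quadrant of the levels of
$f$ and $g$ is divided along a power curve. To repeat this on $G$ as it
stands, one would first have to dominate $K_\alpha$ by a radial function,
with the correct dependence on $\alpha$, and then treat large balls
separately, as their volume may grow exponentially.

Here only one function at a time is decomposed, and the division is made
pointwise, by~\eqref{split}. Apart from its symmetry and positivity, the
kernel enters only through~\eqref{sets}. That inequality is the analogue of
the classical bound $\int_E|x-y|^{\alpha-d}\,\dd y\leq C|E|^{\alpha/d}$ on
$\R^d$, cf.~\cite[Lemma 7.12]{GT}, but it is read off from~\eqref{kt} with no
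reference to a distance. For this reason no local--global decomposition is
needed, and the shift $\tau$ does not have to be large.

\begin{remark}
The group served only to provide~\eqref{kt}. On any $\sigma$-finite measure
space, let $k_t(x,y)$ be jointly measurable and satisfy~\eqref{kt} for some
real $d>0$ and $c_0\geq1$. The same proof shows that the operator with
kernel~\eqref{K} maps $L^p$ to $L^q$ with norm at most $8c_0\,S(p,q)$,
whenever $1<p<q<\infty$ and $\frac\alpha d=\frac1p-\frac1q$.
\end{remark}

\end{document}
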